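\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\eGal}{\operatorname{eGal}}
\newcommand{\mld}{\operatorname{MLD}}
\newcommand{\emld}{\operatorname{eMLD}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[ML degrees of H\"usler--Reiss graphical models]{Maximum likelihood degrees and closed-form estimation\\ in H\"usler--Reiss graphical models}
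\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"usler--Reiss graphical models describe the dependence between extreme events, and they are fitted by completing a partial Euclidean distance matrix. The number of complex solutions of this problem is the extremal maximum likelihood (ML) degree. We prove the conjecture of Am\'endola, Coons, Grosdos and R\"ottger that it never exceeds the Gaussian ML degree of the same graph, and the conjecture of Cox, Misra and Semnani that it equals one only for chordal graphs. We then determine all graphs whose surrogate maximum likelihood estimator can be written in radicals: they are the graphs without the $5$-cycle, $K_{2,3}$ or the $4$-wheel as an induced minor. For Gaussian graphical models, such a formula exists only in the chordal case. These results rest on one theorem, valid for every linear concentration model, which compares the ML degree and the Galois group of the model with those of its faces and quotients.
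\end{abstract}

\maketitle

\section{Introduction}

Graphical models for multivariate extremes were introduced by \citet{EH2020}. Their most important parametric instance is the H\"usler--Reiss family, in which the precision matrix is a signed Laplacian $\Theta$ of a connected graph $G$ and the covariance matrix is replaced by a variogram $\Gamma$. \citet{HES2025} estimate these parameters by requiring that $\Gamma$ match the data on the edges of $G$ and that $\Theta$ vanish on the nonedges. The result is called the surrogate maximum likelihood estimator (MLE).

\citet{ACGR2026} developed the algebraic statistics of these models. They defined the \emph{extremal ML degree} $\emld(G)$, which counts the complex solutions of the completion problem for generic data. They showed that it is multiplicative under gluing along cliques, and they gave a rational formula for the estimator when $G$ is chordal. After comparing it with the Gaussian ML degree $\mld(G)$ for chordal graphs, cycles and the graphs $K_{2,n}$, they proposed in their Conjecture~4.12 that
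\begin{equation}\label{eq:conj}
\emld(G)\le \mld(G)
\end{equation}
always holds. Earlier, \citet[Conjecture~2.17]{CMS2024} had conjectured that $\emld(G)=1$ only if $G$ is chordal. Equivalently, chordal graphs should be the only ones with a homaloidal spanning tree polynomial. The Gaussian version of this statement was sketched by \citet{SU2010} and proved by \citet{ADMV2026}, who left the H\"usler--Reiss case open.

We prove both conjectures, in Theorems~\ref{thm:comparison} and~\ref{thm:chordal}. The first asks for an upper bound on $\emld(G)$ and the second for a lower bound, but they follow from the same inequality: for every vertex set $A$ that induces a connected subgraph,
\[
\emld(G)\ \ge\ \emld(G[A])\cdot\emld(G/A),
\]
where $G/A$ arises by contracting $A$ to a vertex. In particular, the extremal and the Gaussian ML degree are both monotone under induced minors. The inequality is in turn a special case of Theorem~\ref{thm:face}, which applies to any face of any linear concentration model.

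Theorem~\ref{thm:face} also controls Galois groups, and this lets us find the exact range of graphs to which a closed formula for the estimator can be extended. In Theorem~\ref{thm:radicals} we show that the surrogate MLE is solvable by radicals if and only if $G$ has none of
\[
C_5,\qquad K_{2,3},\qquad W_4
\]
as an induced minor, where $W_4$ is the wheel with four spokes. These are exactly the graphs glued along cliques from complete graphs and from $4$-cycles in which two opposite vertices are replaced by cliques. The Gaussian MLE, in contrast, is solvable by radicals only for chordal graphs (Corollary~\ref{cor:gaussradicals}). We also decide when \eqref{eq:conj} is an equality within an infinite family of graphs (Proposition~\ref{prop:double}). We do not obtain a description of the equality case for all graphs.

The closest precedent for our method is the proof by \citet{ADMV2026} that the Gaussian ML degree is monotone on induced subgraphs. Like them, we count nondegenerate block diagonal critical points. Their argument does not apply directly here, because a Laplacian of corank one is never block diagonal with respect to a partition of the vertices. We therefore first degenerate the model. For graphs, this degeneration reflects the well-known factorization of the leading term of a graph polynomial along a subgraph \citep{BEK2006}. For discrete toric models, monotonicity of the ML degree along faces is due to \citet{AOW2025}.

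\citet[Conjecture~5.7]{ACGR2026} also predict the relation $\mathrm{eMLT}(G)=\mathrm{MLT}(G)-1$ between the two maximum likelihood thresholds. This one only needs a translation of known work. By \citet[Theorem~1.16]{BDG2024}, $\mathrm{MLT}(G)-1$ is the least $m$ such that every generic placement of the vertices in $\RR^m$ has the same edge lengths as some affinely independent placement. Strictly conditionally negative definite variograms are the distance matrices of affinely independent points, so this $m$ is $\mathrm{eMLT}(G)$.

Section~\ref{sec:prelim} fixes notation and provides a specialization lemma. Section~\ref{sec:faces} contains the theorem on faces. We apply it to ML degrees of graphs in Section~\ref{sec:degree} and to solvability by radicals in Section~\ref{sec:radicals}.

\section{Preliminaries}\label{sec:prelim}

We first place the two kinds of graphical models in a common framework. We then record how the degree and the Galois group of a map behave under restriction.

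\subsection{Linear concentration models}

Let $U$ be a real vector space of dimension $n$. A basis of $U$ identifies $\Sym^2U$ with the symmetric $n\times n$ matrices, and a change of basis acts by congruence. A \emph{linear concentration model} is a linear subspace $L\subseteq\Sym^2U$ that contains a positive definite matrix. We write $L_\CC$ for its complexification and $L^\circ$ for the set of invertible matrices in $L_\CC$. The \emph{likelihood map} is the differential of $\log\det$ on $L$,
\[
F_L\colon L^\circ\to L_\CC^*,\qquad F_L(K)(M)=\tr(K^{-1}M).
\]
The complex critical points of the log-likelihood $\log\det K-\tr(SK)$ form the fiber of $F_L$ over the linear form $\tr(S\,\cdot\,)$. The differential of $F_L$ at $K$ is the bilinear form
\begin{equation}\label{eq:hessian}
(M,M')\mapsto-\tr(K^{-1}MK^{-1}M').
\end{equation}
If $K$ is positive definite, this form is negative definite on real symmetric matrices. Hence $F_L$ is dominant and generically finite.

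For a dominant, generically finite map $F\colon X\to Y$ of irreducible complex varieties, let $\deg F$ be the degree of the extension $\CC(X)/\CC(Y)$, and let $\Gal(F)$ be the Galois group of its Galois closure. This group permutes the $\deg F$ points of a generic fiber transitively.

\begin{defi}
The \emph{ML degree} of $L$ is $\mld(L)=\deg F_L$, and the \emph{Galois group} of $L$ is $\Gal(L)=\Gal(F_L)$. If $U=0$, the degree is one and the group is trivial.
\end{defi}

The MLE is the inverse of the restriction of $F_L$ to the positive definite matrices. Its entries are algebraic functions of the data, and they generate the extension $\CC(L^\circ)/\CC(L_\CC^*)$. Thus the MLE is rational if and only if $\mld(L)=1$. We call it \emph{solvable by radicals} if its entries lie in a radical extension of $\CC(L_\CC^*)$. This happens if and only if $\Gal(L)$ is solvable.

\subsection{Gaussian and H\"usler--Reiss graphical models}

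Let $G=(V,E)$ be a simple graph. Its Gaussian model $L_G\subseteq\Sym^2\RR^V$ consists of the symmetric matrices whose off-diagonal entries vanish outside $E$, and $\mld(G)=\mld(L_G)$. If $G$ is connected, its signed Laplacians form the linear concentration model
\[
\Lambda_G=\operatorname{span}\{(\bfe_i-\bfe_j)(\bfe_i-\bfe_j)^\top: ij\in E\}\subseteq\Sym^2(\ones^\perp).
\]
The variogram of $\Theta\in\Lambda_G^\circ$ has entries $\Gamma_{ij}=(\bfe_i-\bfe_j)^\top\Theta^{-1}(\bfe_i-\bfe_j)$, where the inverse is taken on $\ones^\perp$. Conversely, by the Fiedler--Bapat identity, $\Theta=\theta(\Gamma)$ is the upper left block of the inverse of the Cayley--Menger matrix
\[
\CM(\Gamma)=\begin{pmatrix}-\Gamma/2&\ones\\ \ones^\top&0\end{pmatrix}.
\]
The likelihood map of $\Lambda_G$ sends $\Theta$ to $(\Gamma_{ij})_{ij\in E}$. Its fiber over the data $\gamma=(\gamma_{ij})_{ij\in E}$ is therefore the set of complex solutions of the completion problem, and the MLE of $\Lambda_G$ is the surrogate MLE. So $\emld(G)=\mld(\Lambda_G)$, and we put $\eGal(G)=\Gal(\Lambda_G)$.

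We write $\Gamma_T$ for the principal submatrix on $T\subseteq V$, and $[M]$ for a matrix $M$ padded with zeros to size $V\times V$. The \emph{suspension} $G^*$ is obtained from $G$ by adding a vertex $0$ adjacent to all of $V$. We use three known facts.

\begin{enumerate}
\item[(F1)] Deleting row and column $0$ is a congruence from $\Lambda_{G^*}$ to $L_G$ \citep[Proposition~2.4]{CMS2024}. Hence $\emld(G^*)=\mld(G)$ and $\eGal(G^*)\cong\Gal(L_G)$.
\item[(F2)] If $G$ is glued from connected graphs $G_1,G_2$ along a nonempty clique $C$, then $\emld(G)=\emld(G_1)\emld(G_2)$, and the surrogate MLEs satisfy $\widehat\Theta=[\widehat\Theta_1]+[\widehat\Theta_2]-[\theta(\Gamma_C)]$. In particular, connected chordal graphs have extremal ML degree one \citep[Theorem~4.4 and its proof, Corollary~4.5, Lemma~4.6]{ACGR2026}.
\item[(F3)] The $k$-cycle has $\emld(C_k)=2^{k-1}-k$ \citep[Theorem~2.13]{CMS2024}.
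\end{enumerate}

A vertex set $A$ is \emph{connected} if the induced subgraph $G[A]$ is nonempty and connected. In that case $G/A$ is the simple graph in which $A$ is replaced by one vertex, adjacent to every vertex outside $A$ that has a neighbor in $A$. An \emph{induced minor} of $G$ is a graph obtained from an induced subgraph of $G$ by contracting disjoint connected sets.

\subsection{Specialization of degrees and Galois groups}

A \emph{subquotient} of a group is a quotient of a subgroup. This relation is transitive, and subquotients of solvable groups are solvable. The next lemma is standard, and we include the argument.

\begin{lemma}\label{lem:special}
Let $F\colon X\to Y$ be a morphism of smooth irreducible complex varieties of the same dimension. Let $X'\subseteq X$ be an irreducible closed subvariety, $Y'$ the closure of $F(X')$, and $F'\colon X'\to Y'$ the restriction. Suppose that the differential of $F$ is invertible at some point of $X'$. Then $F$ and $F'$ are dominant and generically finite, $\deg F'\le\deg F$, and $\Gal(F')$ is a subquotient of $\Gal(F)$.
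\end{lemma}

\begin{proof}
The locus where $dF$ is invertible is open and dense in $X$, and it meets $X'$ in a dense open set. After replacing $X$ by this locus, $F$ is a local isomorphism in the Euclidean topology and has finite fibers. This gives the first claim.

A generic $y\in Y'$ has $\deg F'$ preimages in $X'$. They have disjoint Euclidean neighborhoods in $X$ that map isomorphically onto a common neighborhood of $y$ in $Y$. That neighborhood contains generic points of $Y$, so $\deg F\ge\deg F'$.

The local ring $R=\mathcal O_{Y,Y'}$ is integrally closed, with fraction field $\CC(Y)$ and residue field $\CC(Y')$. Let $\Omega$ be the Galois closure of $\CC(X)/\CC(Y)$, and let $R_1\subseteq R_2$ be the integral closures of $R$ in $\CC(X)$ and in $\Omega$. Since $X$ is normal and $F$ has finite fibers, Zariski's main theorem shows that $\mathcal O_{X,X'}$ is the localization of $R_1$ at a maximal ideal $\mathfrak p$. Choose a maximal ideal $\mathfrak P$ of $R_2$ over $\mathfrak p$. Then
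\[
\CC(Y')\subseteq\CC(X')=R_1/\mathfrak p\subseteq R_2/\mathfrak P .
\]
The field $R_2/\mathfrak P$ is Galois over $\CC(Y')$, and its Galois group is a quotient of the stabilizer of $\mathfrak P$ in $\Gal(F)$ \citep[Chapter~VII, Proposition~2.5]{Lang2002}. The group $\Gal(F')$ is a further quotient.
\end{proof}

\section{Faces of Linear Concentration Models}\label{sec:faces}

Each face of the cone of positive semidefinite matrices in a model $L$ consists of the matrices in that cone whose column space lies in a fixed subspace. Such a subspace gives rise to two smaller models.

\begin{defi}
Let $L\subseteq\Sym^2U$ be a linear concentration model. A subspace $W\subseteq U$ is \emph{facial} if it is the column space of a positive semidefinite matrix in $L$. The \emph{face} $L|_W$ is $L\cap\Sym^2W$, and the \emph{quotient} $L/W$ is the image of $L$ in $\Sym^2(U/W)$.
\end{defi}

Both are linear concentration models, on $W$ and on $U/W$ respectively. For the face this holds by definition. For the quotient it holds because a principal submatrix of a positive definite matrix is positive definite.

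\begin{thm}\label{thm:face}
Let $L$ be a linear concentration model and let $W$ be a facial subspace. Then
\[
\mld(L)\ \ge\ \mld(L|_W)\cdot\mld(L/W),
\]
and $\Gal(L|_W)\times\Gal(L/W)$ is a subquotient of $\Gal(L)$.
\end{thm}

\begin{proof}
Choose a basis of $U$ whose first $r$ vectors span $W$, and abbreviate the block matrix $\left(\begin{smallmatrix}A&B\\B^\top&C\end{smallmatrix}\right)$ by $(A,B,C)$. Put
\begin{align*}
L_1&=\{A:(A,0,0)\in L\}=L|_W,\\
L_{12}&=\{B:(A,B,0)\in L\text{ for some }A\},\\
L_2&=\{C:(A,B,C)\in L\text{ for some }A,B\}=L/W,
\end{align*}
and let $N$ be the space of all $(A,B,C)$ with $A\in L_1$, $B\in L_{12}$ and $C\in L_2$. By lifting bases, we find linear maps $\alpha$ on $L_{12}$ and $\alpha',\beta$ on $L_2$ such that $(\alpha(B),B,0)\in L$ and $(\alpha'(C),\beta(C),C)\in L$. For $t\in\CC$ and $x=(A,B,C)\in N_\CC$, define
\[
K_t(x)=\bigl(A+t\alpha(B)+t^2\alpha'(C),\ B+t\beta(C),\ C\bigr).
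\]
Then $K_0(x)=x$. The linear map $K_1\colon N\to L$ is injective because it is triangular. It is also surjective: from an element of $L$ we can subtract the lift of its last block, then the lift of the remaining middle block, and what is left lies in $L_1$.

Let $X=\{(t,x)\in\CC\times N_\CC:\det K_t(x)\ne0\}$ and $Y=\CC\times N_\CC^*$, and consider
\[
F\colon X\to Y,\qquad F(t,x)=\bigl(t,\ d_x\log\det K_t(x)\bigr).
\]
For $t\neq0$, let $\rho_t\colon N_\CC\to L_\CC$ be the isomorphism $\rho_t(A,B,C)=K_1(t^{-2}A,t^{-1}B,C)$, and let $D_t=\operatorname{diag}(tI_r,I_{n-r})$. Then $K_t(x)=D_t\,\rho_t(x)\,D_t$. It follows that $\det K_t(x)=t^{2r}\det\rho_t(x)$ and
\[
F(t,x)=\bigl(t,\ F_L(\rho_t(x))\circ\rho_t\bigr).
\]
So over $t\ne0$ the map $F$ is isomorphic to $\mathrm{id}\times F_L$. Consequently $\deg F=\mld(L)$ and $\Gal(F)\cong\Gal(L)$.

Now let $X'\cong L_1^\circ\times L_2^\circ$ be the subvariety of $X$ given by $t=0$ and $B=0$. On $X'$ the matrix $K_0(x)^{-1}=(A^{-1},0,C^{-1})$ is block diagonal. With respect to $N^*=L_1^*\oplus L_{12}^*\oplus L_2^*$, we therefore have
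\[
F\bigl(0,(A,0,C)\bigr)=\bigl(0,(F_{L_1}(A),0,F_{L_2}(C))\bigr).
\]
Thus the restriction $F'$ is the product map $F_{L_1}\times F_{L_2}$. It has degree $\mld(L_1)\mld(L_2)$ and Galois group $\Gal(L_1)\times\Gal(L_2)$.

Finally, choose positive definite matrices $A\in L_1$ and $C\in L_2$, and let $x=(A,0,C)$. At the point $(0,x)\in X'$ the differential of $F$ is block triangular. Its diagonal blocks are $1$ and the form \eqref{eq:hessian} on $N_\CC$, with $K=x$. Since $x$ is positive definite and $N$ is real, this form is nondegenerate. Lemma~\ref{lem:special} now gives both assertions.
\end{proof}

\section{Induced Minors and the Extremal Maximum Likelihood Degree}\label{sec:degree}

For graphs, induced subgraphs appear as faces and contractions appear as quotients.

\begin{thm}\label{thm:contraction}
Let $G$ be a connected graph and $A$ a connected set of vertices. Then
\[
\emld(G)\ \ge\ \emld(G[A])\cdot\emld(G/A),
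\]
and $\eGal(G[A])\times\eGal(G/A)$ is a subquotient of $\eGal(G)$.
\end{thm}

\begin{proof}
Let $W\subseteq\ones^\perp$ be the space of vectors supported on $A$ with coordinate sum zero. As $G[A]$ is connected, $W$ is the column space of the Laplacian with weight one on the edges of $G[A]$ and weight zero on all other edges. Hence $W$ is facial for $\Lambda_G$. A matrix in $\Lambda_G$ has its columns in $W$ exactly when every edge with an endpoint outside $A$ has weight zero. So $\Lambda_G|_W=\Lambda_{G[A]}$.

Summing the coordinates indexed by $A$ maps $\ones^\perp$ onto the corresponding hyperplane for $G/A$, with kernel $W$. For an edge $ij$ of $G$, the vector $\bfe_i-\bfe_j$ maps to zero if $i,j\in A$, and to the vector of the corresponding edge of $G/A$ otherwise. Every edge of $G/A$ arises in this way. So $\Lambda_G/W=\Lambda_{G/A}$, and Theorem~\ref{thm:face} applies.
\end{proof}

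Passing to the suspension, we obtain Conjecture~4.12 of \citet{ACGR2026} in a stronger form.

\begin{thm}\label{thm:comparison}
For every graph $G$ and every connected set of vertices $A$,
\[
\mld(G)\ \ge\ \emld(G[A])\cdot\mld(G/A).
\]
In particular, $\emld(G)\le\mld(G)$ for every connected graph $G$.
\end{thm}

\begin{proof}
We have $G^*[A]=G[A]$ and $G^*/A=(G/A)^*$. The inequality follows from Theorem~\ref{thm:contraction} for $G^*$ together with (F1). For the last statement, take $A=V$.
\end{proof}

\begin{cor}\label{cor:minors}
Let $H$ be an induced minor of $G$.
\begin{enumerate}
\item[(i)] If $G$ and $H$ are connected, then $\emld(H)\le\emld(G)$, and $\eGal(H)$ is a subquotient of $\eGal(G)$.
\item[(ii)] We have $\mld(H)\le\mld(G)$, and $\Gal(L_H)$ is a subquotient of $\Gal(L_G)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the induced subgraph that contracts to $H$ is connected because $H$ is. Apply Theorem~\ref{thm:contraction} once to pass to this subgraph, and once for each contraction. For (ii), note that $H^*$ is a connected induced minor of $G^*$, and use (i) and (F1).
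\end{proof}

The degree inequality in (ii) was known for induced subgraphs \citep[Corollary~2.2]{ADMV2026}. Edge deletions cannot be allowed in either part, as $C_4\subset K_4$ shows. We can now settle the conjecture of \citet{CMS2024}, with a quantitative bound.

\begin{thm}\label{thm:chordal}
If a connected graph $G$ has pairwise vertex-disjoint induced cycles of lengths $k_1,\dots,k_m$, then
\[
\emld(G)\ \ge\ \prod_{i=1}^m\bigl(2^{k_i-1}-k_i\bigr).
\]
In particular, $\emld(G)=1$ if $G$ is chordal, and $\emld(G)\ge4$ otherwise.
\end{thm}

\begin{proof}
Let $A$ be the vertex set of the first cycle. The other cycles remain disjoint induced cycles in $G/A$. The bound follows by induction on $m$ from Theorem~\ref{thm:contraction} and (F3). A nonchordal graph has an induced cycle of some length $k\ge4$, and then $2^{k-1}-k\ge4$. The chordal case is (F2).
\end{proof}

By (F2), the bound is attained for all $k_1,\dots,k_m$ by a chain of cycles joined by bridges.

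We turn to the question of when \eqref{eq:conj} is an equality. For a nonempty graph $H$, let $D(H)$ be obtained by adding two nonadjacent vertices $u,v$, each adjacent to every vertex of $H$. For instance, $K_{2,n}$ arises from $n$ isolated vertices, and the wheel $W_4=C_4^*$ arises from the path on three vertices.

Suppose that $H$ is chordal. Let $\mathcal C$ be its set of maximal cliques, and let $\mathcal S$ be the set of distinct separators in a perfect sequence of these cliques, with multiplicities $\nu(S)$. Thus $\sum_S\nu(S)=\#\mathcal C-1$, and $\emptyset\in\mathcal S$ exactly when $H$ is disconnected. Given data $\gamma$ on the edges of $D(H)$, we treat $y=\Gamma_{uv}$ as an unknown and set
\[
q_T=\det\CM(\Gamma_{T\cup\{u,v\}}),\qquad
\varphi=\frac{\prod_{C\in\mathcal C}q_C}{\prod_{S\in\mathcal S}q_S^{\nu(S)}},\qquad
p_H=\frac{\varphi'}{\varphi}\prod_{T\in\mathcal C\cup\mathcal S}q_T\ \in\ \CC[\gamma][y].
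\]
Here $T$ is a clique of $H$, possibly empty, and the prime denotes $\partial/\partial y$. The Gaussian formula in the next proposition is due to \citet{Metya2026}, extending \citet{Uhler2012}, and we adapt their reduction to one variable.

\begin{prop}\label{prop:double}
Let $H$ be chordal and $G=D(H)$. Then $p_H$ is irreducible over $\CC(\gamma)$, has degree $\emld(G)$, and has Galois group $\eGal(G)$. Moreover, $\mld(G)=2(\#\mathcal C+\#\mathcal S)-1$ and
\[
\emld(G)=\begin{cases}\mld(G)&\text{if $H$ is connected,}\\ \mld(G)-1&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
We first describe the polynomials $q_T$. We have $q_\emptyset=-y$. For $T\ne\emptyset$, the polynomial $q_T$ is quadratic in $y$, with leading coefficient $-\frac14\det\CM(\Gamma_T)$. If $\gamma$ comes from affinely independent points, we can realize the simplices on $T\cup\{u\}$ and $T\cup\{v\}$ in $\RR^{\#T}$, either on the same side or on opposite sides of their common facet. The two resulting squared distances between $u$ and $v$ are distinct roots of $q_T$. So $q_T$ is squarefree over $\CC(\gamma)$.

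Let $T\neq T'$, say with $a\in T\setminus T'$. A common factor of $q_T$ and $q_{T'}$ in $\CC[\gamma,y]$ does not involve $\gamma_{ua}$. It therefore divides the coefficient of $\gamma_{ua}^2$ in $q_T$, which is $-\frac14\det\CM(\Gamma_{(T\setminus\{a\})\cup\{v\}})$. This coefficient is nonzero and does not involve $y$. By Gauss's lemma, $q_T$ and $q_{T'}$ are coprime in $\CC(\gamma)[y]$.

It follows that $\varphi'/\varphi$ has exactly $2(\#\mathcal C+\#\mathcal S)-\epsilon$ poles, all simple, where $\epsilon=1$ if $H$ is disconnected and $\epsilon=0$ otherwise. The residues sum to the degree of the numerator of $\varphi$ minus the degree of its denominator, which is at least $2$. Hence $p_H$ is coprime to every $q_T$, and
\begin{equation}\label{eq:degp}
\deg p_H=2(\#\mathcal C+\#\mathcal S)-1-\epsilon .
\end{equation}

The graph $G^+=G+uv$ is chordal. Its maximal cliques and separators are those of $H$, each enlarged by $\{u,v\}$. By \citet[Theorem~4.7]{ACGR2026}, its surrogate MLE is
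\[
\Theta(\gamma,y)=\sum_{C\in\mathcal C}[\theta(\Gamma_{C\cup\{u,v\}})]-\sum_{S\in\mathcal S}\nu(S)[\theta(\Gamma_{S\cup\{u,v\}})].
\]
Since $u$ is adjacent to all other vertices of $G^+$, deleting row and column $u$ gives the MLE of a chordal Gaussian model by (F1). Its determinant is $\pm1/\varphi$ \citep[Lemma~5.5]{Lauritzen1996}. These rational identities hold on a Zariski dense set, so they persist for complex values at which no $q_T$ vanishes. The likelihood map of $G^+$ is therefore an isomorphism over the open set $\{\prod_Tq_T\ne0\}$, with inverse $\Theta(\gamma,y)$.

Jacobi's formula gives $q_T'/q_T=-\theta(\Gamma_{T\cup\{u,v\}})_{uv}$, so $\Theta(\gamma,y)_{uv}=-\varphi'/\varphi$. The model $\Lambda_G$ is the hyperplane $\Theta_{uv}=0$ in $\Lambda_{G^+}$, and no $q_T$ vanishes at its positive definite points. Hence a dense open subset of $\Lambda_G^\circ$ is isomorphic, as a scheme, to $\{p_H=0,\ \prod_Tq_T\ne0\}$, and the likelihood map of $G$ becomes the projection to $\gamma$. As $p_H$ is coprime to the $q_T$, we conclude that $\CC(\gamma)[y]/(p_H)$ is the function field of $\Lambda_G^\circ$. This proves the first assertion, and \eqref{eq:degp} gives $\emld(G)$.

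Finally, $G^*=D(H^*)$. The chordal graph $H^*$ is connected and has as many maximal cliques and distinct separators as $H$. So (F1) and \eqref{eq:degp} give the value of $\mld(G)$.
\end{proof}

\begin{ex}\label{ex:equality}
Equality in \eqref{eq:conj} does not characterize chordal graphs. It holds for every suspension, by (F1) and the identity $\mld(G^*)=\mld(G)$ of \citet[Theorem~4.11]{SU2010}. Since both degrees are multiplicative, it also holds for graphs glued from suspensions along cliques. Even these are not all. If $H$ is the path on four vertices, then $D(H)$ is not a suspension and has no separating clique, but $\emld(D(H))=\mld(D(H))=9$.
\end{ex}

\section{Solvability by Radicals}\label{sec:radicals}

\citet[Example~4.10]{ACGR2026} point out that the $4$-cycle can be solved by radicals in the extremal setting but not in the Gaussian one. We now decide both questions for every graph. By Corollary~\ref{cor:minors}, solvability passes to induced minors, so we look for the minimal obstructions. Two of them lead to quintics of the following shape.

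\begin{lemma}\label{lem:quintic}
Let $f,g\in\CC[y]$ be such that $f$ is a squarefree cubic, $\deg g\le4$, and $y,f,g$ are pairwise coprime. Let $r$ be an indeterminate. Then $y(y-r)f+rg$ has Galois group $S_5$ over $\CC(r)$.
\end{lemma}

\begin{proof}
The polynomial equals $y^2f+r(g-yf)$, and $y^2f$ is coprime to $g-yf$. So its Galois group is the monodromy group of the rational function $r=y^2f/(yf-g)$, which has degree $5$. This group is transitive. The fiber over $r=0$ consists of one double point and three simple points, so the group contains a transposition. A transitive subgroup of $S_5$ with a transposition is $S_5$.
\end{proof}

\begin{prop}\label{prop:obstructions}
None of the groups $\eGal(C_5)$, $\eGal(K_{2,3})$ and $\eGal(W_4)$ is solvable.
\end{prop}

\begin{proof}
By (F3), $\eGal(C_5)$ is a transitive group of degree $11$, and $\eGal(C_4)$ is a transitive group of degree $4$. The second is a subquotient of the first by Corollary~\ref{cor:minors}, so $4$ divides the order of $\eGal(C_5)$. By a theorem of Galois, a solvable transitive group of degree $11$ embeds in the affine group of $\mathbb F_{11}$, which has order $110$. Hence $\eGal(C_5)$ is not solvable.

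For the other two graphs we specialize the data in the polynomial $p_H$ of Proposition~\ref{prop:double}. If a specialization keeps the degree and has no repeated root, then its Galois group embeds in that of $p_H$ \citep[Chapter~VII, Theorem~2.9]{Lang2002}. For a single vertex $a$ of $H$, the roots of $q_{\{a\}}$ are $(\sqrt{\gamma_{ua}}\pm\sqrt{\gamma_{va}})^2$, and every pair of complex numbers arises in this way.

For $K_{2,3}$, the graph $H$ consists of isolated vertices $a,b,c$. Up to a constant, $p_H=yP'-2P$ with $P=q_{\{a\}}q_{\{b\}}q_{\{c\}}$. Set $\gamma_{ua}=r$ and $\gamma_{va}=0$. Choose the other data in $\CC$ so that $P$ is proportional to $(y-r)^2P_0$, where $P_0=y^4-4y+1$. Then $p_H$ becomes a nonzero multiple of
\[
(y-r)\bigl(y(y-r)P_0'+2rP_0\bigr).
\]
Lemma~\ref{lem:quintic} applies to the second factor, with $f=4(y^3-1)$ and $g=2P_0$. So the specialization is a sextic without repeated roots whose Galois group is $S_5$.

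For $W_4$, the graph $H$ is a path $a,b,c$, and $\varphi=q_{\{a,b\}}q_{\{b,c\}}/q_{\{b\}}$. Give the value $1$ to the four edges at $b$. Then $q_{\{b\}}$ has roots $0$ and $4$. Write $\gamma_{ua}=2-2\cos\alpha$ and $\gamma_{va}=2-2\cos\beta$. With $x=1-y/2$, we have
\[
-q_{\{a,b\}}=\det\begin{pmatrix}1&\cos\alpha&\cos\beta\\ \cos\alpha&1&x\\ \cos\beta&x&1\end{pmatrix}
=-\bigl(x-\cos(\alpha+\beta)\bigr)\bigl(x-\cos(\alpha-\beta)\bigr).
\]
So the roots of $q_{\{a,b\}}$ are $2-2\cos(\alpha\pm\beta)$, and for complex $\alpha,\beta$ they can be prescribed freely. The same holds for $q_{\{b,c\}}$.

Fix $\alpha-\beta$, $\gamma_{uc}$ and $\gamma_{vc}$ so that three of these four roots are the roots of $(y-4)^3+2$, and let the remaining root $r=2-2\cos(\alpha+\beta)$ be an indeterminate. Both $e^{i\alpha}$ and $e^{i\beta}$ are obtained from $r$ by taking square roots, so the data lie in a radical extension $k$ of $\CC(r)$. Now $\varphi$ is proportional to
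\[
\frac{y-r}{y}\cdot\frac{(y-4)^3+2}{y-4},
\]
and $p_H$ becomes a nonzero multiple of $y(y-r)f+rg$, where
\[
f=2\bigl((y-4)^3-1\bigr),\qquad g=(y-4)\bigl((y-4)^3+2\bigr).
\]
By Lemma~\ref{lem:quintic}, this quintic has Galois group $S_5$ over $\CC(r)$. Its Galois group over the radical extension $k$ is then not solvable either.
\end{proof}

Next we describe the graphs that avoid these three obstructions. For the larger classes that exclude only $K_{2,3}$ or only $W_4$, see \citet{DMS2022}. We write $K_a\sqcup K_b$ for a disjoint union of two complete graphs, so that $D(K_1\sqcup K_1)=C_4$.

\begin{lemma}\label{lem:structure}
Let $G$ be a connected graph that is not complete and has no separating clique. If none of $C_5$, $K_{2,3}$ and $W_4$ is an induced minor of $G$, then $G\cong D(K_a\sqcup K_b)$ for some $a,b\ge1$.
\end{lemma}

\begin{proof}
A chordal graph that is not complete has a separating clique, so $G$ is not chordal. An induced cycle of length at least five contracts to $C_5$. Hence $G$ has an induced $4$-cycle and no longer induced cycle. We will repeatedly use the following observation.
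\begin{enumerate}
\item[($*$)] Let $x_1x_2x_3x_4$ be an induced cycle, and let $Y$ be a connected set disjoint from it. If $x_1$ and $x_3$ have neighbors in $Y$, then exactly one of $x_2,x_4$ has a neighbor in $Y$.
\end{enumerate}
Indeed, contracting $Y$ produces $K_{2,3}$ if neither has one, and $W_4$ if both do.

Choose disjoint nonempty cliques $X_1,\dots,X_4$, indexed modulo $4$, such that all edges between $X_i$ and $X_{i+1}$ are present and there are no edges between $X_i$ and $X_{i+2}$. Take their union $X$ to be as large as possible. We claim that $X=V$.

If not, let $Y$ be a component of $G-X$. The neighbors of $Y$ in $X$ do not form a clique, since that clique would separate $Y$ from the rest of $X$. After relabeling, there are thus $x_1\in X_1$ and $x_3\in X_3$ with neighbors in $Y$. Apply ($*$) to all pairs in $X_2\times X_4$. After possibly exchanging $X_2$ and $X_4$, no vertex of $X_4$ has a neighbor in $Y$.

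Fix $x_2\in X_2$ and $x_4\in X_4$. A shortest path from $x_1$ to $x_3$ with interior in $Y$ forms an induced cycle with $x_4$, so its interior is a single vertex $w$. By ($*$) for the set $\{w\}$, the vertex $w$ is adjacent to all of $X_2$. It is not adjacent to all of $X_1\cup X_3$, because otherwise we could add it to $X_2$. By symmetry, assume that $w$ is not adjacent to some $x_1'\in X_1$. Then $x_1'\ne x_1$, and all four vertices of the induced cycle $x_1wx_3x_4$ have neighbors in the connected set $\{x_1',x_2\}$. This contradicts ($*$) and proves the claim.

Now choose $x_i\in X_i$ for each $i$. If two consecutive cliques contained further vertices $x_i'$ and $x_{i+1}'$, then all of $x_1,\dots,x_4$ would have neighbors in $\{x_i',x_{i+1}'\}$, again contradicting ($*$). Hence two opposite cliques are singletons $\{u\}$ and $\{v\}$, and $G$ has the stated form.
\end{proof}

We are ready to characterize the H\"usler--Reiss graphical models with a closed-form estimator.

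\begin{thm}\label{thm:radicals}
For a connected graph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The surrogate MLE of $G$ is solvable by radicals.
\item[(ii)] None of $C_5$, $K_{2,3}$ and $W_4$ is an induced minor of $G$.
\item[(iii)] The graph $G$ can be built from complete graphs and graphs $D(K_a\sqcup K_b)$, with $a,b\ge1$, by repeatedly gluing along cliques.
\end{enumerate}
In this case $\emld(G)=4^m$, where $m$ is the number of pieces in \textup{(iii)} that are not complete.
\end{thm}

\begin{proof}
Corollary~\ref{cor:minors} and Proposition~\ref{prop:obstructions} show that (i) implies (ii).

To deduce (iii) from (ii), we use induction on the number of vertices. If $G$ has a separating clique, then it is glued along that clique from two smaller connected induced subgraphs, and both satisfy (ii). Otherwise $G$ is complete or Lemma~\ref{lem:structure} applies.

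Assume (iii). The disconnected graph $K_a\sqcup K_b$ has two maximal cliques and the single separator $\emptyset$. Proposition~\ref{prop:double} gives $\emld(D(K_a\sqcup K_b))=4$, so the estimator of this piece is a rational function of the data and one root of a quartic. Complete graphs have rational estimators. By (F2), the estimator of $G$ is a rational function of the data and the estimators of the pieces, and the degrees multiply. This proves (i) and the last statement.
\end{proof}

\begin{ex}
The $2\times n$ grid is glued along edges from $n-1$ four-cycles. Its extremal ML degree is $4^{n-1}$, and its surrogate MLE is found by solving $n-1$ separate quartics. The boundary of the $3\times3$ grid is an induced $8$-cycle, which contracts to $C_5$. So no grid with at least three rows and three columns admits a formula in radicals.
\end{ex}

\begin{cor}\label{cor:gaussradicals}
The MLE of the Gaussian graphical model of $G$ is solvable by radicals if and only if $G$ is chordal.
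\end{cor}

\begin{proof}
By (F1), the question is whether $\eGal(G^*)$ is solvable. If $G$ is chordal, then so is $G^*$, and the group is trivial. Otherwise $C_4$ is an induced minor of $G$, so $W_4$ is an induced minor of $G^*$. Theorem~\ref{thm:radicals} then shows that the group is not solvable.
\end{proof}

It remains open to describe all graphs with $\emld(G)=\mld(G)$. This class contains every suspension by Example~\ref{ex:equality}, but it does not contain $C_4$. Unlike the classes in Theorems~\ref{thm:chordal} and~\ref{thm:radicals}, it therefore cannot be characterized by excluded induced minors.

\end{document}
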